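\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[Invertibility, cyclicity, and vertical limit functions]{Invertibility, cyclicity, and \\ vertical limit functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A Dirichlet series $f$ in the Hardy space $\mathscr{H}^p$ is cyclic if $1/f$ is bounded. We prove that no weaker integrability condition on $1/f$ suffices. For every $1\leq p<\infty$ and every finite increasing function $\omega$, we construct a non-cyclic $f$ in $\mathscr{H}^p$ such that $1/f$ is in $\mathscr{H}^q$ for all $q<\infty$, such that $\omega(1/|f|)$ is integrable, and such that every vertical limit function of $f$ is outer. For $p=2$, this yields an incomplete system of dilations in $L^2(0,1)$ with a bounded and complete biorthogonal system. We also show that invertibility does not imply cyclicity in the Hardy spaces of the bidisc.
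\end{abstract}

\maketitle

\section{Introduction}
For $1 \leq p < \infty$, the Hardy space $\mathscr{H}^p$ is the completion of the Dirichlet polynomials with respect to the norm given by
\[\|f\|_p^p = \lim_{T\to\infty} \frac{1}{2T} \int_{-T}^T |f(it)|^p \,dt.\]
Its elements are Dirichlet series $f(s) = \sum_{n\geq1} a_n n^{-s}$ that converge absolutely in $\mathbb{C}_{1/2}$, where $\mathbb{C}_\kappa$ is the half-plane $\mre{s}>\kappa$. We write $f(+\infty)=a_1$. Let $[f]_p$ be the closure in $\mathscr{H}^p$ of the products of $f$ with Dirichlet polynomials. We say that $f$ is \emph{cyclic} in $\mathscr{H}^p$ if $[f]_p=\mathscr{H}^p$ or, equivalently, if $1$ belongs to $[f]_p$.

The problem of recognizing the cyclic vectors is older than the spaces themselves. Wintner~\cite{Wintner1944} and Beurling~\cite{Beurling1945} asked for which functions
\begin{equation}\label{eq:varphi}
	\varphi(x) = \sqrt{2}\sum_{n=1}^\infty a_n \sin(\pi n x)
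\end{equation}
the dilations $\varphi(x),\varphi(2x),\varphi(3x),\ldots$ are complete in $L^2(0,1)$. This happens precisely when $\sum_{n\geq1} a_n n^{-s}$ is cyclic in $\mathscr{H}^2$, and it was to study such dilation systems that Hedenmalm, Lindqvist, and Seip~\cite{HLS1997} developed the theory of $\mathscr{H}^2$. We refer to \cites{DG2021,Nikolski2012,Nikolski2026} for the history of the problem.

Two standard tools will be needed (see \cite{Bayart2002} or \cite{QQ2020}). The first is Bohr's substitution
\[z = \mathfrak{p}^{-s} = (2^{-s},3^{-s},5^{-s},\ldots),\]
which identifies each $f$ in $\mathscr{H}^p$ isometrically with a function $f^\ast$ in the Hardy space $H^p(\mathbb{T}^\infty)$ of the infinite-dimensional torus. The second is the family of \emph{vertical limit functions}
\[f_\chi(s) = \sum_{n=1}^\infty a_n \chi(n) n^{-s},\]
where the point $\chi$ on $\mathbb{T}^\infty$ is viewed as a completely multiplicative function.

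Brevig and Kouroupis~\cite{BK2025} recently showed how membership in $\mathscr{H}^p$ can be read off from the vertical limit functions. A somewhere convergent Dirichlet series is in $\mathscr{H}^p$ if it continues analytically to $\mathbb{C}_0$ and satisfies Carlson's condition
\begin{equation}\label{eq:carlson}
	\sup_{\sigma>0} \sup_{T\geq1} \frac{1}{2T} \int_{-T}^T |f(\sigma+it)|^p \,dt < \infty.
\end{equation}
Conversely, if $f$ is in $\mathscr{H}^p$, then almost every $f_\chi$ satisfies \eqref{eq:carlson}. This gives access to the Hardy spaces of one variable, where cyclicity is well understood: the cyclic vectors are the outer functions, and a function is outer as soon as its reciprocal lies in some Hardy space. Our aim is to find out how much of this survives in $\mathscr{H}^p$.

Two results point in the positive direction. The first, from \cite{HLS1997}*{Section~5}, is that $f$ is cyclic in $\mathscr{H}^2$ if $1/f$ is in the algebra $\mathscr{H}^\infty$ of Dirichlet series that are bounded in $\mathbb{C}_0$. The same is true in $\mathscr{H}^p$, since the boundary function of $1/f$ is then a bounded almost everywhere limit of polynomials. The second is Nikolski's theorem \cite{Nikolski2012} that $f$ is cyclic in $\mathscr{H}^2$ if $f^{1+\varepsilon}$ and $f^{-\varepsilon}$ are in $\mathscr{H}^2$ for some $\varepsilon>0$. Neither result covers a function that is merely known to be in $\mathscr{H}^2$ and has an unbounded reciprocal. As far as we know, it has not even been decided whether $f$ must be cyclic when both $f$ and $1/f$ are in $\mathscr{H}^2$.

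Our main result shows that the answer is no, and that the boundedness of $1/f$ cannot be relaxed to any integrability condition whatsoever.

\begin{theorem}\label{thm:main}
	Fix $1 \leq p < \infty$, $0<\varepsilon<1$, and an increasing function $\omega \colon [0,\infty) \to [0,\infty)$. There is a Dirichlet series $f$ in $\mathscr{H}^p$ such that
	\begin{enumerate}
		\item[(i)] $1/f$ is in $\mathscr{H}^q$ for every $q<\infty$ and $\omega(1/|f^\ast|)$ is in $L^1(\mathbb{T}^\infty)$,
		\item[(ii)] every vertical limit function $f_\chi$ converges and has no zeros in $\mathbb{C}_0$, and
		\begin{equation}\label{eq:stepanov}
			\sup_{\chi \in \mathbb{T}^\infty} \sup_{\sigma>0} \int_0^1 \left(|f_\chi(\sigma+it)|^p + \omega\left(\frac{1}{|f_\chi(\sigma+it)|}\right)\right) dt < \infty,
		\end{equation}
		\item[(iii)] $|h(+\infty)| \leq \varepsilon \|h\|_p$ for every $h$ in $[f]_p$.
	\end{enumerate}
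	In particular, $f$ is not cyclic in $\mathscr{H}^p$.
\end{theorem}

The assertion (ii) says that the failure of cyclicity leaves no trace on any single vertical limit function. Indeed, suppose that $\omega(x)\geq e^x$. Vertical translates of $f_\chi$ are again vertical limit functions, so \eqref{eq:stepanov} implies that both $f_\chi$ and $1/f_\chi$ satisfy Carlson's condition \eqref{eq:carlson} for \emph{every} $\chi$. After division by $(1+s)^2$, both are in $H^1(\mathbb{C}_0)$. Hence every $f_\chi$ is outer. This may be compared with Rudin's example \cite{Rudin1969}*{Section~4.4} of an outer function on the bidisc that is not cyclic, where the obstruction is a singular inner factor on the diagonal.

Let us translate the case $p=2$ to dilation systems. Write $1/f(s) = \sum_{n\geq1} b_n n^{-s}$, let $\varphi$ be as in \eqref{eq:varphi}, and set
\[\psi_n(x) = \sqrt{2}\sum_{d \mid n} \overline{b_{n/d}} \sin(\pi d x).\]
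Then $\langle \varphi(m\,\cdot),\psi_n\rangle = \delta_{mn}$ and $\|\psi_n\|_{L^2(0,1)} \leq \|1/f\|_2$. Since $b_1 \neq 0$, the functions $\psi_n$ span the sine polynomials. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor:dilations}
	There is a function $\varphi$ of the form \eqref{eq:varphi} whose dilations are not complete in $L^2(0,1)$, although they have a biorthogonal system that is bounded and complete.
\end{corollary}

The question of whether invertibility implies cyclicity has a long history for other spaces of analytic functions (see Shields~\cite{Shields1974}). For the Bergman spaces of the unit disc, it was answered in the negative by Borichev and Hedenmalm~\cite{BH1997}, and this is the earlier work closest to ours. However, Borichev~\cite{Borichev1996} proved that a function in a Bergman space is cyclic if its reciprocal grows sufficiently slowly towards the boundary, so Theorem~\ref{thm:main} has no counterpart in that setting.

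Our proof of Theorem~\ref{thm:main} uses infinitely many primes. If we only ask that $1/f$ be in every $\mathscr{H}^q$, then two primes are enough.

\begin{theorem}\label{thm:bidisc}
	Fix $1 \leq p < \infty$. There is a Dirichlet series $f$ in $\mathscr{H}^p$, supported on the integers of the form $2^i3^j$, such that $1/f$ is in $\mathscr{H}^q$ for every $q<\infty$ and $f$ is not cyclic in $\mathscr{H}^p$.
\end{theorem}

In other words, there are invertible non-cyclic functions in $H^p(\mathbb{D}^2)$. It will be clear from the construction that the function $f$ in Theorem~\ref{thm:bidisc} has a square root such that $f^{1/2}$ and $f^{-1/2}$ are in $\mathscr{H}^{2p}$. Approximating $f^{-1}$ and $f^{-1/2}$ by Dirichlet polynomials and using H\"older's inequality, we get the next result.

\begin{corollary}\label{cor:product}
	Fix $1 \leq p < \infty$. There is a non-cyclic element of $\mathscr{H}^p$ that is the square of a cyclic element of $\mathscr{H}^p$ and that is cyclic in $\mathscr{H}^q$ for every $1 \leq q<p$.
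\end{corollary}

As in \cite{BH1997}, the basic idea is to make $f$ about as large as its norm permits on a sequence of sets that together control the values of all polynomials. In the classical setting, a zero-free function that is large on such a set is forced to be small on a set of comparable size. The new ingredient in Theorem~\ref{thm:main} is a way of avoiding this. It is provided by polynomials that are nearly unimodular outside a set of arbitrarily small measure, but nonetheless nearly orthogonal to the unit ball of $H^\infty(\mathbb{T}^\infty)$.

\subsection*{Organization} In Section~\ref{sec:densities} we reduce both theorems to the construction of certain sequences of polynomials. Theorem~\ref{thm:bidisc} is proved in Section~\ref{sec:bidisc}. Section~\ref{sec:inner} is independent of Section~\ref{sec:bidisc}. It contains the construction of the nearly unimodular polynomials and the proof of Theorem~\ref{thm:main}.

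\section{Representing densities} \label{sec:densities}
From now on we work on $\mathbb{T}^\infty$ and do not distinguish between $f$ and $f^\ast$. A \emph{polynomial} is an analytic polynomial in finitely many of the variables $z_1,z_2,z_3,\ldots$, while a \emph{trigonometric polynomial} may also involve their conjugates. Functions on $\mathbb{T}^d$ are regarded as functions on $\mathbb{T}^\infty$, and integrals over tori are taken with respect to the normalized Haar measure.

\begin{definition}
	A complex-valued trigonometric polynomial $k$ is called a \emph{representing density} if
	\[\int_{\mathbb{T}^\infty} Q k = Q(0)\]
	for every polynomial $Q$. A \emph{pair} $(P,k)$ consists of a polynomial $P$ and a representing density $k$. The \emph{excess} of the pair is the continuous function
	\[\Delta = \max\big(|k|-|e^P|,0\big).\]
\end{definition}

If $|e^{P(0)}|<1$, then the excess cannot vanish identically, as we see by integrating $k$ against $e^{-P}$. Our first lemma shows that non-cyclic functions arise when it can be made to vanish in the limit.

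\begin{lemma}\label{lem:criterion}
	Fix $0<c<1$. Let $(P_n,k_n)$ be pairs with $P_n(0)=\log c$, and let $\Delta_n$ be their excesses. Suppose that
	\begin{enumerate}
		\item[(a)] $\|\Delta_n\|_1 \to 0$,
		\item[(b)] $|e^{P_n}|$ converges in $L^1(\mathbb{T}^\infty)$ to a function $W$,
		\item[(c)] $\sup_n \|e^{-P_n}\|_q < \infty$ for every $q<\infty$.
	\end{enumerate}
	If $1 \leq p < \infty$, then $e^{P_n/p}$ converges in $\mathscr{H}^p$ to a function $f$, and $e^{-P_n/p}$ converges to $1/f$ in $\mathscr{H}^q$ for every $q<\infty$. Moreover,
	\begin{equation}\label{eq:criterion}
		|h(+\infty)| \leq c^{1/p}\, \|W\|_1^{1-1/p}\, \|h\|_p
	\end{equation}
	for every $h$ in $[f]_p$.
\end{lemma}

\begin{proof}
	By (c) and Fatou's lemma, $W>0$ almost everywhere. Hence $\mre{P_n}$ converges in measure to $\log W$. Since $|x|^3 \leq 6(e^x+e^{-x})$, it follows from (b) and (c) that $\mre{P_n}$ is bounded in $L^3$, so it converges in $L^2$. The polynomial $P_n-P_m$ vanishes at the origin, whence
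	\[\|P_n-P_m\|_2^2 = 2\|\mre(P_n-P_m)\|_2^2.\]
	Thus $P_n$ converges in $L^2$, and $e^{P_n/p}$ and $e^{-P_n/p}$ converge in measure to functions whose product is $1$. The functions $|e^{P_n/p}|^p$ are uniformly integrable by (b), and the functions $|e^{-P_n/p}|^q$ are uniformly integrable by (c). Since $e^{\pm P_n/p}$ are uniform limits of polynomials, this proves the assertions about convergence. Note that $|f|^p=W$ and that $f(+\infty)=c^{1/p}$.

	If $Q$ is a polynomial, then
	\[|Q(0)| \leq \int_{\mathbb{T}^\infty} |Q| |k_n| \leq \int_{\mathbb{T}^\infty} |Q| |e^{P_n}| + \|Q\|_\infty \|\Delta_n\|_1.\]
	Letting $n\to\infty$ and using H\"older's inequality, we obtain
	\[|Q(0)| \leq \int_{\mathbb{T}^\infty} |Q| W \leq \|Qf\|_p \|W\|_1^{1-1/p}.\]
	Multiplication by $c^{1/p}$ gives \eqref{eq:criterion} for $h=Qf$, and the general case follows by continuity.
\end{proof}

The pairs will be constructed recursively, starting from $P_0=\log c$ and $k_0=1$. In each step we modify only the part of $k$ that is not yet dominated by $e^P$. This part is isolated in the next lemma.

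\begin{lemma}\label{lem:split}
	If $(P,k)$ is a pair on $\mathbb{T}^d$ with excess $\Delta$ and if $\delta>0$, then there is a trigonometric polynomial $r$ on $\mathbb{T}^d$ such that
	\[|k-r| \leq |e^P| \qquad \text{and} \qquad |r| \leq \Delta+\delta\]
	everywhere on $\mathbb{T}^d$.
\end{lemma}

\begin{proof}
	We may assume that $\delta<\min|e^P|$. Let $r_0$ be the continuous function with the same argument as $k$ and with modulus $\max(|k|-|e^P|+\delta/2,0)$. Then $|k-r_0| \leq |e^P|-\delta/2$ and $|r_0| \leq \Delta+\delta/2$. Any trigonometric polynomial within $\delta/2$ of $r_0$ will do.
\end{proof}

\section{Two primes} \label{sec:bidisc}
The recursive step for Theorem~\ref{thm:bidisc} reduces the excess by a constant factor. The proof makes use of Rudin's device \cite{Rudin1969} of turning a trigonometric polynomial into an analytic one by multiplying it by a monomial of high degree.

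\begin{lemma}\label{lem:step2}
	For every positive integer $j$, there is a constant $A_j\geq1$ with the following property. If $(P,k)$ is a pair on $\mathbb{T}^2$ with excess $\Delta$ and if $\varepsilon>0$, then there is a pair $(P',k')$ on $\mathbb{T}^2$ with excess $\Delta'$ such that $P'(0)=P(0)$ and
	\begin{align}
		\|\Delta'\|_1 &< \|\Delta\|_1/4+\varepsilon, \label{eq:two1} \\
		\big\||e^{P'}|-|e^{P}|\big\|_1 &< A_j\|\Delta\|_1+\varepsilon, \label{eq:two2} \\
		\big\||e^{-P'}|-|e^{-P}|\big\|_j &< \varepsilon. \label{eq:two3}
	\end{align}
\end{lemma}

\begin{proof}
	Choose a continuous function $b$ on $\mathbb{T}$ with mean $0$ such that $-1/(2j) \leq b \leq 1$ and such that $b=1$ on a nonempty open arc $I$. By Runge's theorem, there is a polynomial $B$ in one variable with $B(0)=1$ and $|B| \leq 1/4$ on $\mathbb{T}\setminus I$. We set $A_j = \max_{\mathbb{T}}|B|$.

	Let $r$ be given by Lemma~\ref{lem:split} with $\delta=\varepsilon/(2A_j)$, and let $\rho$ be the Fej\'er kernel of order $L$. We introduce two auxiliary variables $\alpha$ and $\beta$ on $\mathbb{T}$ and consider the following functions of $(z,\alpha,\beta)$ on $\mathbb{T}^4$:
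	\begin{align*}
		U &= 1+A_j|r(z)||e^{-P(z)}|\rho(\alpha), \\
		V &= |e^{P(z)}|\, U^{b(\beta)}, \\
		K &= k(z)+r(z)\big(\rho(\alpha)B(\beta)-1\big).
	\end{align*}
	As $L \to \infty$, the function $U$ tends to $1$ almost everywhere and has constant integral. We claim that if $L$ is large, then \eqref{eq:two1}, \eqref{eq:two2}, and \eqref{eq:two3} hold on $\mathbb{T}^4$ with $V$ in place of $|e^{P'}|$ and $K$ in place of $k'$.

	We have $|K| \leq |e^P|+|r|\rho|B|$. If $\beta$ is in $I$, then this is at most $|e^P|U=V$. If $\beta$ is not in $I$, then $V \geq |e^P|/U$ gives
	\[|K|-V \leq |r|\rho/4+|e^P|(1-1/U).\]
	The first term has integral $\|r\|_1/4$, and the integral of the second tends to $0$ by bounded convergence. This proves the claim for \eqref{eq:two1}. Since $|U^b-1| \leq U-1$, we also have
	\[\big\|V-|e^P|\big\|_1 \leq A_j\|r\|_1 \leq A_j\|\Delta\|_1+\varepsilon/2,\]
	which is the claim for \eqref{eq:two2}. Finally, $|U^{-b}-1|^j \leq U^{1/2}$. These functions are therefore bounded in $L^2$ and tend to $0$ almost everywhere, so their integrals tend to $0$. As $e^{-P}$ is bounded, the claim for \eqref{eq:two3} follows.

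	Fix such an $L$. The function $b(\beta)\log U$ is real and continuous, and its mean with respect to $\beta$ is $0$. Each of its Fej\'er means is thus of the form $\mre{H}$, where $H$ is a linear combination of monomials $z^\gamma\alpha^i\beta^l$ with $l\geq1$. Since the Fej\'er means converge uniformly and the three inequalities are strict, we can choose $H$ so that they remain true with $|e^{P+H}|$ in place of $V$.

	We now define $P'$ and $k'$ by substituting
	\[\alpha = (z_1\overline{z_2})^M \qquad \text{and} \qquad \beta = (z_1z_2)^{M^2}\]
	in $P+H$ and $K$, where $M$ is a large integer. The monomial $z^\gamma\alpha^i\beta^l$ becomes
	\begin{equation}\label{eq:monomial}
		z_1^{\gamma_1+iM+lM^2} z_2^{\gamma_2-iM+lM^2}.
	\end{equation}
	For the monomials of $H$, both exponents in \eqref{eq:monomial} are positive when $M$ is large. Hence $P'$ is a polynomial and $P'(0)=P(0)$. The monomials of $K-k$ have $l\geq0$ and $(i,l)\neq(0,0)$, so at least one exponent is positive when $M$ is large. Hence $k'-k$ annihilates all polynomials, and $k'$ is a representing density.

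	It is also clear from \eqref{eq:monomial} that every nonconstant monomial remains nonconstant for large $M$. By uniform approximation, the integral over $\mathbb{T}^2$ of a continuous function of $(z,\alpha,\beta)$ after the substitution tends to its integral over $\mathbb{T}^4$ as $M\to\infty$. The three inequalities therefore hold for $(P',k')$ when $M$ is large.
\end{proof}

\begin{proof}
	[Proof of Theorem~\ref{thm:bidisc}] Choose $0<c<1$ such that $c(4A_1+2)^{p-1}<1$, and set $P_0=\log c$ and $k_0=1$. For $n\geq0$, let $j_n$ be the largest integer $j\leq n+1$ such that $A_j \leq (3/2)^nA_1$. Note that $j_n\to\infty$. We obtain $(P_{n+1},k_{n+1})$ from $(P_n,k_n)$ by Lemma~\ref{lem:step2} with $j=j_n$ and $\varepsilon=4^{-n-1}$.

	It follows from \eqref{eq:two1} and induction that $\|\Delta_n\|_1 \leq 2^{-n}$. By \eqref{eq:two2}, the sequence $|e^{P_n}|$ then converges in $L^1$ to a function $W$ with
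	\[\|W\|_1 \leq c+\sum_{n=0}^\infty \big(A_1(3/4)^n+4^{-n-1}\big) \leq 4A_1+2.\]
	If $q$ is fixed, then $j_n \geq q$ for all large $n$, so \eqref{eq:two3} shows that $\|e^{-P_n}\|_q$ is bounded. Thus Lemma~\ref{lem:criterion} applies. The resulting function $f$ depends only on $z_1$ and $z_2$. The constant in \eqref{eq:criterion} is less than $1$, so $h=1$ is not in $[f]_p$.
\end{proof}

The square root needed for Corollary~\ref{cor:product} is obtained by applying Lemma~\ref{lem:criterion} to the same pairs with $2p$ in place of $p$.

\section{Nearly unimodular polynomials} \label{sec:inner}
In Section~\ref{sec:bidisc}, we paid for making $e^{P'}$ large by making it small where $b$ is negative. To prove Theorem~\ref{thm:main}, we have to move the small values to a far thinner set. The following lemma makes this possible. Its key feature is that $R$ does not depend on $N$.

\begin{lemma}\label{lem:inner}
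	For every $\eta>0$, there is a number $R$ and, for all large $N$, a homogeneous polynomial $g_N$ of degree $2N$ and a trigonometric polynomial $v_N$ on $\mathbb{T}^{2N}$ such that
	\begin{enumerate}
		\item[(a)] $|g_N| \leq R$ on $\mathbb{T}^{2N}$,
		\item[(b)] $|g_N| \to 1$ in measure as $N\to\infty$,
		\item[(c)] $\|v_N\|_1 \leq \eta$ and $\int_{\mathbb{T}^{2N}} Q\,(\overline{g_N}-v_N) = 0$ for every polynomial $Q$.
	\end{enumerate}
\end{lemma}

The proof amplifies a second order effect in two variables by taking tensor powers. This technique has been used for other purposes in \cites{BM2019,MS2011,OS2012}, and quadratic perturbations of $z_1z_2$ appear in the study of the Riesz projection in \cite{BLS2024}.

\begin{proof}
	For $(z_1,z_2)$ on $\mathbb{T}^2$, write $z_1\overline{z_2}=e^{i\theta}$. For $a>0$, we set
	\begin{align*}
		g(z_1,z_2) &= z_1z_2+\frac{a}{2}(z_1^2-z_2^2) = z_1z_2(1+ia\sin\theta), \\
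		v(z_1,z_2) &= 2\overline{z_1z_2}\,\sin^2\theta\left(1-\frac{2ia}{3}\sin\theta\right).
	\end{align*}
	Expanding the powers of $\sin\theta$, we find that
	\[\overline{g}-v = \overline{z_1z_2}\left(\cos2\theta-\frac{ia}{3}\sin3\theta\right).\]
	Every monomial on the right-hand side contains a positive power of $z_1$ or of $z_2$. Hence $\overline{g}$ and $v$ have the same integral against every polynomial. The weight $2\sin^2\theta$ has mean $1$ and $2\sin^4\theta$ has mean $3/4$, so the Cauchy--Schwarz inequality gives $\|v\|_1^2 \leq 1+a^2/3$. On the other hand, $|g|^2=1+a^2\sin^2\theta$, so
	\[\|g\|_2^2 = 1+\frac{a^2}{2} \qquad \text{and} \qquad \|g\|_4^4 = 1+a^2+\frac{3a^4}{8} = \|g\|_2^4+\frac{a^4}{8}.\]

	Fix $\kappa>0$ such that $e^{-\kappa/12}<\eta$ and choose $a^2=\kappa/N$. We define
	\[g_N(z) = \prod_{j=1}^N \frac{g(z_{2j-1},z_{2j})}{\|g\|_2} \qquad \text{and} \qquad v_N(z) = \prod_{j=1}^N \frac{v(z_{2j-1},z_{2j})}{\|g\|_2}.\]
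	Then $|g_N|^2 \leq (1+a^2)^N \leq e^\kappa$, which is (a). Since $\|g_N\|_2=1$, we have
	\[\big\||g_N|^2-1\big\|_2^2 = \|g_N\|_4^4-1 \leq \left(1+\frac{\kappa^2}{8N^2}\right)^N-1,\]
	which gives (b). The integrals of $\overline{g_N}$ and $v_N$ against an analytic monomial split into products of integrals over $\mathbb{T}^2$, so they coincide. This yields (c), because
	\[\|v_N\|_1 \leq \left(\frac{1+\kappa/(3N)}{1+\kappa/(2N)}\right)^{N/2} \longrightarrow e^{-\kappa/12}. \qedhere\]
\end{proof}

Since $g_N$ is homogeneous, it is distributed as $|g_N|\xi$, where $\xi$ is uniformly distributed on $\mathbb{T}$ and independent of $|g_N|$. Let $\Xi$ be a continuous function on $\mathbb{T}^d\times\mathbb{C}^L$ and write $y=(y_1,\ldots,y_L)$ with each $y_l$ on $\mathbb{T}^{2N}$. It follows from (a), (b), and the uniform continuity of $\Xi$ on compact sets that
\begin{equation}\label{eq:distribution}
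	\lim_{N\to\infty} \int_{\mathbb{T}^{2NL}} \Xi\big(z,g_N(y_1),\ldots,g_N(y_L)\big)\,dy = \int_{\mathbb{T}^L} \Xi(z,\xi)\,d\xi,
\end{equation}
uniformly for $z$ on $\mathbb{T}^d$. No restriction is placed on the growth of $\Xi$, and this is why $\omega$ can be arbitrary in Theorem~\ref{thm:main}.

To control all vertical limit functions at once, we measure continuous functions $u$ on $\mathbb{T}^\infty$ in the Stepanov-type norm
\[\|u\|_S = \sup_{\chi\in\mathbb{T}^\infty} \int_0^1 |u(\chi\mathfrak{p}^{-it})|\,dt.\]
The rotational invariance of the Haar measure shows that $\|u\|_1 \leq \|u\|_S \leq \|u\|_\infty$.

\begin{lemma}\label{lem:fast}
	Let $u$ be a nonnegative continuous function of $z=(z_1,\ldots,z_d)$ and $y=(z_{d+1},\ldots,z_{d+m})$. Set
	\[u_M(z,y) = u(z,y^M) \qquad \text{and} \qquad u_\infty(z) = \int_{\mathbb{T}^m} u(z,y)\,dy,\]
	where $y^M$ is obtained by raising each coordinate to the power $M$. Then $\|u_M\|_S \to \|u_\infty\|_S$ as $M\to\infty$.
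\end{lemma}

\begin{proof}
	It is enough to show that $\int_0^1 (u_M-u_\infty)(\chi\mathfrak{p}^{-it})\,dt$ tends to $0$ uniformly in $\chi$ for every continuous $u$. By uniform approximation, we need only consider $u=z^\gamma y^\beta$ with $\beta\neq0$. In this case $u_\infty=0$, and $u_M(\chi\mathfrak{p}^{-it})$ is a unimodular constant times $e^{-it(x+Mx')}$. Here $x$ and $x'$ are real numbers that depend only on $\gamma$ and $\beta$, and $x'\neq0$ by unique factorization. The modulus of the integral is thus at most $2/|x+Mx'|$.
\end{proof}

We can now carry out the recursive step for Theorem~\ref{thm:main}. The idea is to spread the excess along a Riesz product and to absorb it by an outer function in the sense of Helson and Lowdenslager~\cite{HL1958}. This does not decrease the modulus of $e^P$ appreciably, but the Riesz product is not a representing density. It becomes one, up to a small error, when its variables are replaced by the polynomials of Lemma~\ref{lem:inner}.

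\begin{lemma}\label{lem:step}
	Let $\Omega \colon [0,\infty) \to [0,\infty)$ be continuous and increasing. If $(P,k)$ is a pair with excess $\Delta$ and if $\varepsilon>0$, then there is a pair $(P',k')$ with excess $\Delta'$ such that $P'(0)=P(0)$ and
	\begin{align}
		\|\Delta'\|_S &\leq \varepsilon, \label{eq:inf1} \\
		\big\||e^{P'}|-|e^{P}|\big\|_S &\leq \|\Delta\|_S+\varepsilon, \label{eq:inf2} \\
		\big\|\Omega(|e^{-P'}|)\big\|_S &\leq \big\|\Omega(|e^{-P}|)\big\|_S+\varepsilon. \label{eq:inf3}
	\end{align}
\end{lemma}

\begin{proof}
	Suppose that $P$ and $k$ depend only on $z=(z_1,\ldots,z_d)$. We will choose the parameters $\delta$, $L$, $\eta$, $N$, and $M$ in this order. Let $r$ be given by Lemma~\ref{lem:split} for a small number $0<\delta<1$.

	We begin with the outer function. For $\zeta$ on $\mathbb{T}^L$, set
	\[\rho(\zeta) = \prod_{l=1}^L (1+\mre{\zeta_l}) \qquad \text{and} \qquad u(z,\zeta) = \log\big(1+|r(z)||e^{-P(z)}|\rho(\zeta)\big).\]
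	The integral of $\rho$ is $1$, while that of $\sqrt{\rho}$ is $(2\sqrt{2}/\pi)^L$. Since $\log(1+x)\leq\sqrt{x}$, we can choose $L$ so large that the mean $u_0(z)$ of $u(z,\cdot)$ lies between $0$ and $\delta$ for every $z$. Take a Fej\'er mean of $u-u_0$ that is uniformly within $\delta$ of $u-u_0$. It is a real trigonometric polynomial with no terms that are independent of $\zeta$. It can therefore be written as $\mre{H}$, where $H$ is a linear combination of monomials $z^\gamma\zeta^\beta$ in which $\beta\neq0$ and the last nonzero entry of $\beta$ is positive. Note that $|\mre{H}-u| \leq 2\delta$.

	Next we change variables by setting
	\[\zeta_l = \lambda_l\xi_l, \qquad \text{where} \qquad \lambda_l = (z_1\cdots z_d\,\xi_1\cdots\xi_{l-1})^{n_l}.\]
	For fixed $z$, the map $\xi\mapsto\zeta$ preserves the Haar measure of $\mathbb{T}^L$. Consider a monomial $z^\gamma\zeta^\beta$ of $H$ for which $\beta_l$ is the last nonzero entry of $\beta$. It equals $(\lambda_l\xi_l)^{\beta_l}$ times a Laurent monomial in $z,\xi_1,\ldots,\xi_{l-1}$ whose exponents do not depend on $n_l,\ldots,n_L$. Choosing the integers $n_1,\ldots,n_L$ successively and sufficiently large, we thus turn $H$ into a polynomial $G(z,\xi)$ with $G(z,0)=0$. The Riesz product $\rho$ turns into $\varrho=\varrho_L$, where $\varrho_0=1$ and
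	\[\varrho_l(z,\xi) = \prod_{i=1}^l \big(1+\mre(\lambda_i\xi_i)\big).\]
	These formulas define $\lambda_l$, $G$, and $\varrho_l$ for all $\xi$ in $\mathbb{C}^L$. If $\xi$ is on $\mathbb{T}^L$, then $\varrho\geq0$ and
	\begin{equation}\label{eq:modulus}
		e^{-2\delta}\big(|e^P|+|r|\varrho\big) \leq |e^{P+G}| \leq e^{2\delta}\big(|e^P|+|r|\varrho\big).
	\end{equation}

	Consider the following three continuous functions on $\mathbb{T}^d\times\mathbb{C}^L$:
	\begin{align*}
		\Xi_1 &= \max\big(|k+r(\varrho-1)|-|e^{P+G}|,0\big), \\
		\Xi_2 &= \big||e^{P+G}|-|e^P|\big|, \\
		\Xi_3 &= \Omega(|e^{-P-G}|).
	\end{align*}
	Let $\xi$ be on $\mathbb{T}^L$ and put $D=(e^{2\delta}-1)(|e^P|+|r|\varrho)$. It follows from \eqref{eq:modulus} and the estimate $|k-r|\leq|e^P|$ that
	\[\Xi_1 \leq D, \qquad \Xi_2 \leq |r|\varrho+D, \qquad \Xi_3 \leq \Omega(e^{2\delta}|e^{-P}|).\]
	Recall that $\varrho(z,\cdot)$ has mean $1$ and that $|r|\leq\Delta+\delta$. If $\delta$ was chosen sufficiently small in terms of $P$, $k$, $\Omega$, and $\varepsilon$, we therefore have
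	\begin{equation}\label{eq:model}
		\int_{\mathbb{T}^L} \Xi_1\,d\xi \leq \frac{\varepsilon}{4}, \quad \int_{\mathbb{T}^L} \Xi_2\,d\xi \leq \Delta+\frac{\varepsilon}{4}, \quad \int_{\mathbb{T}^L} \Xi_3\,d\xi \leq \Omega(|e^{-P}|)+\frac{\varepsilon}{4}
	\end{equation}
	for every $z$ on $\mathbb{T}^d$.

	We now bring in the nearly unimodular polynomials. Choose $\eta>0$ such that $\eta L\|r\|_\infty \leq \varepsilon/4$, and let $g_N$ and $v_N$ be as in Lemma~\ref{lem:inner}. Divide the variables $y=(z_{d+1},\ldots,z_{d+2NL})$ into blocks $y_1,\ldots,y_L$ of length $2N$, and substitute
	\[\xi_l = g_N(y_l), \qquad l=1,\ldots,L,\]
	in all the functions above. Define the trigonometric polynomials
	\[E = \frac{r}{2}\sum_{l=1}^L \varrho_{l-1}\overline{\lambda_l}\,v_N(y_l) \qquad \text{and} \qquad K = k+r(\varrho-1)-E.\]
	Since $\varrho-1=\sum_{l=1}^L \varrho_{l-1}\mre(\lambda_l\xi_l)$, we have
	\begin{equation}\label{eq:Kk}
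		K-k = \frac{r}{2}\sum_{l=1}^L \varrho_{l-1}\Big(\lambda_l\, g_N(y_l)+\overline{\lambda_l}\,\big(\overline{g_N}-v_N\big)(y_l)\Big).
	\end{equation}
	The factors $r$, $\varrho_{l-1}$, and $\lambda_l$ do not depend on $y_l$, and both $g_N$ and $\overline{g_N}-v_N$ annihilate the polynomials. Integrating the $l$th term of \eqref{eq:Kk} with respect to $y_l$ first, we see that $K$ is a representing density.

	By \eqref{eq:distribution}, the integral of $|\varrho_{l-1}\lambda_l|$ with respect to $y$ tends to $1$ uniformly in $z$ as $N\to\infty$. For large $N$, we thus get
	\[\int_{\mathbb{T}^{2NL}} |E|\,dy \leq \frac{\|r\|_\infty}{2}\,\|v_N\|_1 \sum_{l=1}^L \int_{\mathbb{T}^{2NL}} |\varrho_{l-1}\lambda_l|\,dy \leq \frac{\varepsilon}{4}.\]
	The excess of the pair $(P+G,K)$ is at most $\Xi_1+|E|$. Using \eqref{eq:distribution} once more, together with \eqref{eq:model}, we can fix $N$ so large that
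	\begin{equation}\label{eq:aftersub}
		\begin{split}
			\int_{\mathbb{T}^{2NL}} \big(\Xi_1+|E|\big)\,dy &\leq 3\varepsilon/4, \\
			\int_{\mathbb{T}^{2NL}} \Xi_2\,dy &\leq \Delta+\varepsilon/2, \\
			\int_{\mathbb{T}^{2NL}} \Xi_3\,dy &\leq \Omega(|e^{-P}|)+\varepsilon/2
		\end{split}
	\end{equation}
	for every $z$ on $\mathbb{T}^d$.

	Finally, we obtain $P'$ and $k'$ by replacing $y$ with $y^M$ in $P+G$ and $K$. Then $P'$ is a polynomial, and $P'(0)=P(0)$ because $g_N(0)=0$ and $G(z,0)=0$. A trigonometric polynomial annihilates the polynomials if and only if each of its monomials contains a positive power of some variable. The monomials of $K-k$ keep this property when $y$ is replaced by $y^M$, so $k'$ is a representing density. If $M$ is large, then \eqref{eq:inf1}, \eqref{eq:inf2}, and \eqref{eq:inf3} follow from \eqref{eq:aftersub} and Lemma~\ref{lem:fast}.
\end{proof}

\begin{proof}
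	[Proof of Theorem~\ref{thm:main}] Replacing $\omega$ by the larger function
	\[x \mapsto e^x+\omega(1)+\int_0^x \omega(u+1)\,du,\]
	we may assume that $\omega$ is continuous, convex, and increasing, and that $\omega(x)\geq e^x$. Set $\Omega(x)=\omega(x^{1/p})$ and choose $0<c<1$ such that $3^{p-1}c \leq \varepsilon^p$. Starting from $P_0=\log c$ and $k_0=1$, we obtain $(P_{n+1},k_{n+1})$ from $(P_n,k_n)$ by applying Lemma~\ref{lem:step} with $2^{-n-2}$ in place of $\varepsilon$.

	We have $\|\Delta_0\|_S \leq 1$ and $\|\Delta_{n+1}\|_S \leq 2^{-n-2}$. Hence \eqref{eq:inf2} gives
	\[\sum_{n=0}^\infty \big\||e^{P_{n+1}}|-|e^{P_n}|\big\|_S \leq 2.\]
	Writing $f_n=e^{P_n/p}$, we infer from this and \eqref{eq:inf3} that
	\begin{equation}\label{eq:uniform}
		\big\||f_n|^p\big\|_S \leq 3 \qquad \text{and} \qquad \big\|\omega(1/|f_n|)\big\|_S \leq \omega(c^{-1/p})+1
	\end{equation}
	for every $n$. The norm $\|\cdot\|_S$ dominates the $L^1$ norm and $\omega(x)\geq e^x$, so the hypotheses of Lemma~\ref{lem:criterion} are satisfied with $\|W\|_1\leq3$. Let $f$ be the limit of $f_n$ in $\mathscr{H}^p$. The first part of (i) is contained in Lemma~\ref{lem:criterion}, and the second part follows from \eqref{eq:uniform} and Fatou's lemma. The assertion (iii) follows from \eqref{eq:criterion} and our choice of $c$.

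	It remains to prove (ii). The function $f_{n,\chi}(s)=f_n(\chi\mathfrak{p}^{-s})$ and its reciprocal are bounded and analytic in $\mathbb{C}_0$ and continuous up to the imaginary axis, so they are the Poisson integrals of their boundary values. Let
	\[u_{n,\chi}(s) = |f_{n,\chi}(s)|^p+\omega\big(1/|f_{n,\chi}(s)|\big).\]
	By Jensen's inequality,
	\[u_{n,\chi}(\sigma+it) \leq \int_{-\infty}^\infty u_{n,\chi}(it+i\tau)\,\frac{\sigma}{\sigma^2+\tau^2}\,\frac{d\tau}{\pi}.\]
	Integrating over an interval $J$ of length $1$ and using \eqref{eq:uniform}, we find that
	\begin{equation}\label{eq:lines}
		\int_J u_{n,\chi}(\sigma+it)\,dt \leq \omega(c^{-1/p})+4
	\end{equation}
	for all $n$, $\chi$, $J$, and $\sigma>0$. The sub-mean value property on the disc with center $\sigma+it$ and radius $\min(\sigma,1)/2$ now yields
	\begin{equation}\label{eq:pointwise}
		|f_{n,\chi}(\sigma+it)|+\frac{1}{|f_{n,\chi}(\sigma+it)|} \leq C\left(1+\frac{1}{\sigma}\right),
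	\end{equation}
	where $C$ does not depend on $n$, $\chi$, $\sigma$, or $t$.

	Since $f_n \to f$ in $\mathscr{H}^p$, we have $f_{n,\chi}\to f_\chi$ pointwise in $\mathbb{C}_{1/2}$. By \eqref{eq:pointwise} and Vitali's theorem, $f_{n,\chi}$ converges locally uniformly in $\mathbb{C}_0$ to an analytic continuation of $f_\chi$. This continuation also satisfies \eqref{eq:pointwise}. In particular, it has no zeros and it is bounded in $\mathbb{C}_\kappa$ for every $\kappa>0$. Bohr's theorem (see \cite{QQ2020}) states that a somewhere convergent Dirichlet series with a bounded analytic continuation to $\mathbb{C}_\kappa$ converges in $\mathbb{C}_\kappa$. Hence $f_\chi$ converges in $\mathbb{C}_0$. Letting $n\to\infty$ in \eqref{eq:lines}, we obtain \eqref{eq:stepanov}.
\end{proof}

\begin{remark}
	In one variable, every function in a Hardy space is a quotient of bounded functions with a cyclic denominator. Theorem~\ref{thm:main} shows that no integrability condition short of boundedness guarantees this for Dirichlet series. Indeed, if $1/f=u/v$ for $u$ and $v$ in $\mathscr{H}^\infty$, then $v=uf$ belongs to $[f]_p$, so $v$ is not cyclic in $\mathscr{H}^p$.
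\end{remark}

\begin{remark}
	The number of variables in Lemma~\ref{lem:inner} tends to infinity. We do not know whether the conclusion of Theorem~\ref{thm:bidisc} can be strengthened to include the integrability of $\omega(1/|f^\ast|)$ for an arbitrary $\omega$, with two or with any other finite number of primes.
\end{remark}

\end{document}
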